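\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{construction}{Construction}

\newcommand{\sw}{\operatorname{sw}}
\newcommand{\nsw}{\operatorname{nsw}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\vpause}{\mathsf{pause}}
\newcommand{\vsat}{\mathsf{sat}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\WSAT}{\mathrm{W[SAT]}}
\newcommand{\TC}{\textsc{Tree Containment}}
\newcommand{\GS}{\textsc{Guarded Scheduling}}
\newcommand{\SW}{\textsc{Scanwidth}}

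\title{Computing Scanwidth Requires a Quadratic Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scanwidth measures how tree-like a phylogenetic network is. Given a tree extension of width~$k$, \TC{} can be solved in $2^{O(k\log k)}n^{O(1)}$ time, and several other problems have a single-exponential dependence on~$k$. We show that finding an optimal tree extension costs more than running these algorithms. Unless $\FPT=\WSAT$, in which case the whole W-hierarchy collapses, one cannot decide in $2^{o(k^2)}n^{O(1)}$ time whether a network has scanwidth at most~$k$. This holds for binary tree-child networks, and also for node scanwidth. Under the same assumption, single-exponential time does not suffice even if an additive error of $k^{1/2-\varepsilon}$ is allowed. The proof encodes satisfiability on $V$ variables in a network of scanwidth $O(\sqrt V)$. It does not use the Exponential-Time Hypothesis.
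\end{abstract}

\section{Introduction}

\paragraph*{Phylogenetics.}
When lineages hybridize or exchange genes, their history is described by a directed acyclic graph, called a phylogenetic network. Many questions that are easy on evolutionary trees become NP-hard on networks. A common response is to design algorithms that are fast whenever the network is close to a tree.

\paragraph*{Scanwidth-Based Algorithms.}
Berry, Scornavacca and Weller~\cite{BSW20} introduced \emph{scanwidth} for this purpose. The nodes are arranged in a rooted tree, a \emph{tree extension}, that respects the direction of all arcs, and one counts the arcs entering each subtree. Counting their tails instead gives \emph{node scanwidth}. Van Iersel, Jones and Weller~\cite{IJW26} solve \TC{} in $2^{O(k\log k)}n^{O(1)}$ time on an $n$-node network with a tree extension of width~$k$. Their earlier algorithm for treewidth~$t$ takes $2^{O(t^2)}n$ time~\cite{IJW23}. Holtgrefe and Schestag~\cite{HS26} optimize phylogenetic diversity with a single-exponential dependence on node scanwidth. Schestag and Zeh~\cite{SZ26} give a problem that is fixed-parameter tractable for node scanwidth but W[1]-hard for treewidth.

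\paragraph*{Computing Tree Extensions.}
These scanwidth-based algorithms all take the tree extension as part of their input. Finding an optimal one is NP-hard~\cite{BSW20}, and Holtgrefe, van Iersel and Jones~\cite{HIJ} find one in $O(kn^km)$ time for networks with $m$ arcs. The search for better algorithms is raised in both~\cite{IJW26} and~\cite{SZ26}. In particular, \cite{IJW26} proposes to combine its algorithm with a fixed-parameter algorithm for optimal tree extensions. The value of such a combination depends on how fast the first step can be.

\paragraph*{Lower Bounds for Width Measures.}
Treewidth can be computed in $2^{O(k^2)}n^4$ time~\cite{KL23} and 2-approximated in $2^{O(k)}n$ time~\cite{Kor21}. Directed cutwidth, the linear counterpart of scanwidth, is fixed-parameter tractable~\cite{BFT09}. Bonnet showed that the Exponential-Time Hypothesis (ETH) excludes $2^{o(n)}$-time algorithms for treewidth~\cite{Bon25}, and he has since established constant-factor hardness of approximation~\cite{Bon26}. We know of no published result that excludes a $2^{O(k)}n^{O(1)}$-time exact algorithm for any of these measures or for scanwidth. Moreover, ETH was refuted in October 2026~\cite{Ant26,OAI26}, so running-time lower bounds now need other assumptions. Two that remain open are $\FPT\neq\mathrm{W[1]}$~\cite{KPS+26,Mol26} and the Satisfiability Hypothesis~\cite{MIT26}.

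\paragraph*{Our Work.}
We prove that neither scanwidth nor node scanwidth can be computed in $2^{o(k^2)}n^{O(1)}$ time, even on binary tree-child networks, unless $\FPT=\WSAT$ (Theorem~\ref{thm:main}). Since $\mathrm{W}[t]\subseteq\WSAT$ for all~$t$, the bound holds in particular if $\FPT\ne\mathrm{W[1]}$. Thus, in the worst case, the combination proposed in~\cite{IJW26} is dominated by its first step. It cannot have a better dependence on the parameter than the treewidth-based algorithm of~\cite{IJW23}.

The same reduction excludes single-exponential algorithms with additive error $k^{1/2-\varepsilon}$. Under the Satisfiability Hypothesis, it also excludes time $n^{O(k^{1-\varepsilon})}$, so the exponent in the algorithm of~\cite{HIJ} is essentially optimal among bounds of this form (Theorem~\ref{thm:more}).

The main idea is to store information in the \emph{position} of a cut. A cut of $k$ arcs seems able to carry only about $k$ bits. We build $b=\Theta(k)$ long, thin subnetworks, called \emph{registers}. Each can be cut by $O(1)$ arcs at any of $2^b$ positions, and so it stores $b$ bits at constant cost. Only one register at a time needs to be wide. The difficulty is that a register must carry its value across all the thin positions where it does \emph{not} stop. We achieve this by making the two sides of a thin position compete for the available width, which transmits the value without any arcs to carry it.

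The staircase-shaped width profiles used for this transmission are modelled on the typical sequences of Bodlaender and Kloks~\cite{BK96}, there an algorithmic tool. Passing a stored assignment along a narrow chain of checking gadgets is a standard idea~\cite{BGNS21,LMS18}, also used in~\cite{IJW26}.

\paragraph*{Organization of the Paper.}
Section~\ref{sec:prelim} defines scanwidth and an auxiliary scheduling problem. Section~\ref{sec:registers} reduces satisfiability to this problem, and Section~\ref{sec:toscan} reduces it to scanwidth. Section~\ref{sec:hard} derives the lower bounds. We close with open questions.

\section{Preliminaries and Definitions}\label{sec:prelim}

\paragraph*{DAGs and Networks.}
Every directed acyclic graph (DAG) below has a single source. A node is its own ancestor and descendant. A node set is an \emph{upper set} if it contains the parents of all its members. An arc \emph{leaves} a set if its tail is inside and its head is outside, and it \emph{enters} the set in the opposite case. At most one arc of a directed path leaves a given upper set. Topological orders list parents before children, so their prefixes are upper sets. We write $[b]=\{1,\dots,b\}$, and $[P]\in\{0,1\}$ for the truth value of a statement~$P$.

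A \emph{binary network} is a DAG whose source has out-degree two and whose other nodes have in- and out-degree $(1,0)$ (\emph{leaves}), $(1,2)$ (\emph{tree nodes}) or $(2,1)$ (\emph{reticulations}). Leaf labels play no role here. The network is \emph{tree-child} if each non-leaf has a child that is not a reticulation.

\subsection{Network Width Measures}

\begin{definition}[scanwidth~\cite{BSW20}, node scanwidth~\cite{HS26}]
A \emph{tree extension} of a DAG $G$ is a rooted tree $\Gamma$ on $V(G)$ in which the tail of each arc of $G$ is an ancestor of its head. Let $GW_v(\Gamma)$ be the set of arcs of $G$ entering the node set of the subtree $\Gamma_v$ rooted at~$v$. Then $\sw(G):=\min_\Gamma\max_v|GW_v(\Gamma)|$. Counting the distinct tails of the arcs in $GW_v(\Gamma)$ instead defines $\nsw(G)$.
\end{definition}

Clearly $\nsw(G)\le\sw(G)$. The problem \SW{} asks, for a network $N$ and an integer~$k$, whether $\sw(N)\le k$.

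It is convenient to work with orders and to allow positive integer arc weights. Let $\delta(X)$ be the total weight of the arcs entering~$X$. The \emph{parts} of a topological order are the weakly connected components of the subgraphs induced by its suffixes. The \emph{width} of the order is the maximum of $\delta(W)$ over its parts~$W$. Its \emph{strong width} is the maximum of $\delta(W)$ and $\delta(W\setminus\{v\})$ over its parts~$W$, where $v$ is the first node of~$W$.

\begin{observation}[cf.~\cite{BSW20}]\label{obs:orders}
For an unweighted DAG $G$, the minimum width of a topological order is $\sw(G)$. Moreover, $G$ has a topological order in which, for every part, the entering arcs have at most $\nsw(G)$ distinct tails.
\end{observation}
\begin{proof}
Given $\Gamma$, take a topological order of~$\Gamma$. Each suffix is a disjoint union of subtrees~$\Gamma_v$, no two of which are joined by an arc of~$G$. A component of the suffix therefore lies in one such~$\Gamma_v$, and all arcs entering it belong to $GW_v(\Gamma)$. Conversely, given an order, make the first node $v$ of each part $W$ the parent of the first nodes of the components of $W\setminus\{v\}$. This gives a tree extension whose subtrees are the parts.
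\end{proof}

For a weighted DAG $G$, we define $\sw(G)$ as the minimum width of a topological order.

\subsection{Formulas and Guarded Scheduling}

We regard a CNF formula as a list of nonempty clauses, and number its literal occurrences $1,\dots,L$, clause by clause. The \emph{lifespan} of a variable is the interval from its first to its last occurrence. The \emph{width} of the formula is the largest number of lifespans with a common point. It is at most the number of variables.

Our intermediate problem is a cutwidth problem in which the cost of an arc may depend on Boolean choices.

\begin{definition}\label{def:gs}
An instance of \GS{} consists of a DAG $H$ with a single source~$s$ and a single sink~$t$, integer weights $w(a)\ge0$ on its arcs, integer capacities $\capa(a)\ge0$ on some arcs, and a set of Boolean variables. Each variable $x$ comes with
\begin{enumerate}[(a)]
\item a \emph{decision arc} $\alpha_x\beta_x$ without capacity, where the nodes $\beta_x$ are pairwise distinct;
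\item two \emph{guards} $\gamma_x^0,\gamma_x^1\ne\beta_x$, which are descendants of $\alpha_x$ and equal $\alpha_x$ unless stated otherwise;
\item a nonempty sequence of \emph{uses} $(p_1q_1,\epsilon_1),(p_2q_2,\epsilon_2),\dots$, each an arc with a truth value, such that $\beta_x,\gamma_x^0,\gamma_x^1$ are proper ancestors of $p_1$ and each $q_j$ is an ancestor of $p_{j+1}$.
\end{enumerate}
For an upper set $U$, let $w(U)$ be the total weight of the arcs leaving~$U$. For an assignment~$\phi$, let $\load_\phi(U)$ be $w(U)$ plus the number of uses $(a,\epsilon)$, over all variables~$x$, for which $a$ leaves $U$ and $\phi(x)=\epsilon$. A \emph{schedule} is an assignment $\phi$ together with a topological order of $H$ such that
\begin{enumerate}[(S1)]
\item $\gamma_x^{\phi(x)}$ precedes $\beta_x$ for every variable $x$, and
\item every arc $a$ with a capacity leaves some prefix $U$ with $\load_\phi(U)\le\capa(a)$. We call $U$ a \emph{witness} for~$a$.
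\end{enumerate}
The question is whether a schedule exists.
\end{definition}

To turn loads into actual cuts, we must limit the number of arcs that an instance needs but does not pay for.

\begin{definition}
A use $(pq,\epsilon)$ of $x$ is \emph{pending} at an upper set $U$ if $\alpha_x\in U$ and $q\notin U$. Let $\size(U)$ be the number of arcs leaving $U$ plus the number of uses pending at~$U$. An instance is \emph{$B$-sparse} if $7\size(U)\le B+w(U)$ for all upper sets~$U$. A schedule is \emph{$\Lambda$-light} if $w(U)\le\Lambda$ for all its prefixes~$U$.
\end{definition}

\section{From Satisfiability to Guarded Scheduling}\label{sec:registers}

We first outline the construction. A register is a chain of \emph{blocks}, each with its own copy of $b$ data bits. Consecutive blocks are joined by just two arcs, both of weight zero. There are two ways to get from one block to the next.

The register may \emph{pause}, finishing the first block before starting the second. It then contributes no load, so other registers can advance. Pausing is allowed only where the data spell out the current position. Otherwise, a guard forces the second block to start early. The capacities then force both blocks to descend two staircases in lockstep, and they compare one bit per step.

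\begin{construction}\label{con:registers}
Let $F$ be a CNF formula of width at most $V$ with $L\geq 1$ literal occurrences. Put
\[b:=\lceil\sqrt V\rceil,\qquad m:=2b+1,\qquad C:=28,\qquad I:=(L+1)2^b.\]
By greedy interval colouring, assign a \emph{cell} in $[b]\times[b]$ to each variable of~$F$, so that variables sharing a cell have disjoint lifespans. Let $(r_\tau,j_\tau)$ be the cell of the variable of occurrence~$\tau$, and let $\epsilon_\tau$ be the value making this literal true. Let $\langle i\rangle\in\{0,1\}^b$ be the binary representation of $i\bmod 2^b$.

For each $r\in[b]$ and $0\le i\le I$, create a directed path, the \emph{block} $(r,i)$. The blocks $(r,0),\dots,(r,I)$ form \emph{register}~$r$, and $(r_\tau,\tau2^b)$ is the \emph{reading block} of occurrence~$\tau$. Each arc of a block has a \emph{level}, and its weight is $C$ times its level.

A \emph{test forbidding} a conjunction $x_1=\eta_1\wedge\dots\wedge x_d=\eta_d$, where $d\le3$, is an arc $a$ of level $m+1$ and capacity $C(m+1)+d-1$, for which each $x_e$ has the use $(a,\eta_e)$. Block $(r,i)$ consists of the following arcs, in this order. The superscript ``$-$'' refers to block $(r,i-1)$.
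\begin{enumerate}[(B1)]
\item The decision arcs of new variables $y_1,\dots,y_b,\vin,\vout$, each of level $2m+1$.
\item The \emph{receiving arcs} $\rho_1,\dots,\rho_m$. Arc $\rho_h$ has level $2m+2-h$ and capacity $C(3m+4-2h)+1$. For $j\in[b]$ and $\epsilon\in\{0,1\}$, variable $y_j$ has the use $(\rho_{2j+\epsilon},1-\epsilon)$.
\item An arc of level $m+1$, whose head is the \emph{join node}.
\item If $i>0$, one test forbidding each of
\[\vpause^-=1\wedge\vout^-=0,\qquad \vpause^-=1\wedge\vin=0,\qquad \vin=1\wedge y_j\ne\langle i-1\rangle_j\quad(j\in[b]).\]
If $i<I$, one test forbidding $\vout=1\wedge y_j\ne\langle i\rangle_j$ for each $j\in[b]$.
\item In the reading block of $\tau$ only, the \emph{reading segment} of three arcs of level $m+1$. The first is the decision arc of a new variable $\vsat_\tau$, and the second has no further role. The third is a test forbidding
\[y_{j_\tau}\ne\epsilon_\tau\ \wedge\ \vsat_{\tau-1}=0\ \wedge\ \vsat_\tau=1.\]
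The second conjunct is omitted if $\tau$ is first in its clause, and the third if $\tau$ is last in its clause.
\item The decision arc of a new variable $\vpause$, of level $m+1$. Its tail is the \emph{ready node}. If $i<I$, the guard $\gamma^0_{\vpause}$ is the first node of block $(r,i+1)$.
\item The \emph{sending arcs} $\sigma_1,\dots,\sigma_m$. Arc $\sigma_h$ has level $m+2-h$ and capacity $C(3m+3-2h)+2$. For $j\in[b]$ and $\epsilon\in\{0,1\}$, variable $y_j$ has the use $(\sigma_{2j+\epsilon},\epsilon)$.
\end{enumerate}
If $\tau$ is the first occurrence of its variable, we call $y_{j_\tau}$ \emph{fresh} in the reading block of~$\tau$. For a fresh variable, omit its two uses in (B2) and its test with $\vin$ in~(B4). Variables without uses are discarded, but their decision arcs are kept as ordinary arcs.

Finally, add nodes $s$ and $t$ and the following arcs of weight zero:
\begin{enumerate}[(L1)]
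\item from $s$ to the first node of $(r,0)$, and from the ready node of $(r,i)$ to the first node of $(r,i+1)$;
\item from the last node of $(r,i)$ to the join node of $(r,i+1)$, and from the last node of $(r,I)$ to $t$;
\item from the last node of the reading segment of $\tau$ to the first node of that of $\tau+1$.
\end{enumerate}
\end{construction}

Arcs between blocks increase the block index, so the resulting graph $H$ is acyclic. Its only source is $s$ and its only sink is~$t$. The uses of each variable occur in order along a directed path, as Definition~\ref{def:gs} requires. For uses outside the block of the variable, this path runs through an arc of type (L2) or~(L3). There are $O(b^2L2^b)$ nodes and uses, and all capacities are at most
\[\Lambda:=C(3m+2)+1.\]
A block is \emph{active} at an upper set $U$ if $U$ contains its first node but not its last. Exactly one of its arcs then leaves~$U$, and we say that the block is \emph{on} this arc.

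\begin{lemma}\label{lem:sparse}
The instance of Construction~\ref{con:registers} is $77b$-sparse.
\end{lemma}
\begin{proof}
Let $U$ be an upper set. The arcs of one register, with its arcs of types (L1) and (L2), are covered by two directed paths. One runs through every block from the first node to the ready node, and the other from the join node to the last node. The arcs (L3) lie on one further directed path. Hence at most $2b+1$ arcs leave~$U$.

Consider a use of $\vpause$ of block $(r,i)$. If it is pending, then $U$ contains the ready node of $(r,i)$ but not that of $(r,i+1)$. This holds for at most one $i$, and accounts for at most two uses per register. If the use of $\vout$ of $(r,i)$ in the next block is pending, then $U$ contains the first node of $(r,i)$ but not the ready node of $(r,i+1)$. This holds for at most two values of $i$ per register. Similarly, at most two variables $\vsat_\tau$ have pending uses, and each has two uses. So far, we have counted at most $4b+4$ uses.

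Every other use lies in the block of its variable, and can be pending only if that block is active. A block has at most $8b+2\le4m$ such uses. If it is on $\sigma_h$, then at most $m-h+1$ of them are pending. If it is on any other arc, then this arc has level at least $m+1$. In both cases, the number of these pending uses is at most four times the level. Therefore
\[\size(U)\le 6b+5+4w(U)/C,\]
and $7\size(U)\le42b+35+w(U)\le77b+w(U)$.
\end{proof}

\begin{lemma}\label{lem:sound}
If the instance of Construction~\ref{con:registers} has a schedule, then $F$ is satisfiable.
\end{lemma}
\begin{proof}
Fix a schedule. All contributions to a load are nonnegative. So the witness of a test shows that its forbidden conjunction is false.

Let $P=(r,i)$ and $Q=(r,i+1)$, and suppose that $y_j$ is not fresh in~$Q$. We claim that $y_j$ has the same value in $P$ and in~$Q$.

\textbf{Case 1}: $\vpause=1$ in $P$. By the tests (B4), we have $\vout=1$ in $P$ and $\vin=1$ in~$Q$. Hence both copies of $y_j$ equal $\langle i\rangle_j$.

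\textbf{Case 2}: $\vpause=0$ in $P$. Let $\epsilon$ be the value of $y_j$ in $P$, and let $h:=2j+\epsilon\ge2$. Let $S$ be a witness for the arc $\sigma_h$ of~$P$, and let $R$ be a witness for the arc $\rho_h$ of~$Q$.

By (S1), the first node of $Q$ is in~$S$. If the head of $\rho_h$ were not in~$S$, then $Q$ would be on an arc of level at least $2m+2-h$ at~$S$. Together with $\sigma_h$, this would give $w(S)\ge C(3m+4-2h)>\capa(\sigma_h)$. So the head of $\rho_h$ is in $S\setminus R$. As both sets are prefixes, $R\subseteq S$.

Thus $R$ does not contain the head of~$\sigma_h$. It does contain the first node of~$P$, which is an ancestor of the tail of~$\rho_h$. So $P$ is on $\sigma_h$ or on an earlier arc at~$R$. Since $h\ge2$, earlier arcs have higher level and would give $w(R)\ge C(3m+5-2h)>\capa(\rho_h)$. Hence $P$ is on~$\sigma_h$, and $w(R)\ge\capa(\rho_h)-1$. The use $(\sigma_h,\epsilon)$ takes up the remaining unit. So the use $(\rho_h,1-\epsilon)$ does not contribute to the load, which means that $y_j=\epsilon$ in~$Q$. This proves the claim.

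Now consider a variable of $F$ with cell $(r,j)$. No other variable with this cell has its first occurrence within the lifespan of this one. By the claim, $y_j$ has the same value in the reading blocks of all its occurrences. Assign this value to the variable. Suppose that all literals of some clause are false. Then its reading tests force $\vsat_\tau=0$, one after another, for all its occurrences except the last. The conjunction forbidden by its last reading test is then true, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If $F$ is satisfiable, then the instance of Construction~\ref{con:registers} has a $\Lambda$-light schedule.
\end{lemma}
\begin{proof}
Fix a satisfying assignment of~$F$. In block $(r,i)$, consider the variables of $F$ with cell $(r,j)$ whose first occurrence $\tau$ satisfies $\tau2^b\le i$. Give $y_j$ the value of the one with the largest such~$\tau$, or $0$ if there is none. Then $y_j$ changes only where it is fresh, and each reading block sees the value of the variable it reads.

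For $i<I$, set $\vpause$ and $\vout$ of $(r,i)$, and $\vin$ of $(r,i+1)$, to $1$ exactly if $(y_1,\dots,y_b)=\langle i\rangle$ in $(r,i)$. Set $\vsat_\tau=1$ exactly if one of the literals of its clause up to $\tau$ is true. No forbidden conjunction is true.

For each $0\le\tau\le L$, the vector $(y_1,\dots,y_b)$ of a register is constant over the blocks with $\tau2^b\le i<(\tau+1)2^b$. Exactly one of these blocks therefore has $\vpause=1$. Cutting the register after each such block splits it into \emph{stretches} numbered $0,\dots,L+1$, and stretch $\tau$ contains block $(r,\tau2^b)$.

We list $s$, then stretch $0$ of each register in turn, then stretch $1$ of each register, and so on, and finally~$t$. Within a stretch, we follow the paths of the blocks, with one exception. On reaching the ready node of a block $P$ that has a successor $Q$ in the stretch, we list
\begin{enumerate}[(1)]
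\item the nodes of $Q$ up to the tail of $\rho_1$,
\item the tail of the arc $\sigma_1$ of $P$, and
\item the heads of $\rho_1,\sigma_1,\rho_2,\sigma_2,\dots,\rho_m,\sigma_m$, where the $\rho_h$ belong to $Q$ and the $\sigma_h$ to $P$.
\end{enumerate}
This finishes $P$, and we continue with the join node of~$Q$.

The order respects the arcs (L1) and~(L2). It also respects (L3), since these arcs lead from a stretch numbered $\tau$ to one numbered $\tau+1$. Step~(1) ensures~(S1). Two blocks are active together only during steps (1)--(3), and never more than two. Hence $w(U)\le C\bigl((m+1)+(2m+1)\bigr)\le\Lambda$ for each prefix~$U$.

As the witness of an arc, take the prefix just before its head. For a test, only its own block is active, and its forbidden conjunction is false, so the capacity is respected. In step~(3), the witness of $\rho_h$ has weight $C(3m+4-2h)$. At most one use contributes to it, because the two copies of a bit agree unless the bit is fresh, in which case $\rho_h$ has no use. The witness of $\sigma_h$ has weight $C(3m+3-2h)$, and at most two uses contribute. Finally, if a sending or receiving arc is passed outside step~(3), then only its own block is active, and its weight plus one is below its capacity. This proves~(S2).
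\end{proof}

\section{From Guarded Scheduling to Scanwidth}\label{sec:toscan}

\subsection{Weighted DAGs}

We represent the two values of a variable by two paths, called rails. A small gadget forces at least one of them to be listed early, and a rail listed early incurs the cost of the corresponding uses. This gadget is the only place where it matters that scanwidth charges different components separately.

Throughout this subsection, fix a $B$-sparse instance of \GS{} with capacities at most~$\Lambda$. All numbers are written in unary.

\begin{construction}\label{con:rails}
For each variable $x$ with uses $(p_jq_j,\epsilon_j)$, $j\in[d]$, and each $i\in\{0,1\}$, add to $H$ a path $\gamma_x^i,u_{x,i,1},\dots,u_{x,i,d}$. Its new nodes are called \emph{items} and form the \emph{rail} $(x,i)$. Write $r_{x,i}:=u_{x,i,d}$. The \emph{due node} of $u_{x,i,j}$ is $q_j$ if $\epsilon_j=i$, and $p_j$ otherwise. Add an arc from each item to its due node, and call the result~$H'$.
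\end{construction}

Inserting each item just before its due node, in rail order, extends any topological order of $H$ to~$H'$. So $H'$ is a DAG, with single source $s$ and single sink~$t$.

Let $U$ be an upper set of $H'$ with $s\in U$ and $t\notin U$, and put $U_H:=U\cap V(H)$. An item is \emph{open} if it is in $U$ and its due node is not. Define
\begin{align*}
\lambda(U)&:=B+w(U_H)+\#\{\text{open items}\}-\sum_x\#\{\text{uses }(pq,\epsilon)\text{ of }x:\ \beta_x\in U,\ p\notin U\},\\
\mu(U)&:=\lambda(U)-\sum_{x,i}\bigl([\beta_x\in U]-[r_{x,i}\in U]\bigr).
\end{align*}

\begin{lemma}\label{lem:lambda}
Let $\phi$ be an assignment such that $r_{x,\phi(x)}\in U$ whenever $\beta_x\in U$. Then $\lambda(U)\ge B+\load_\phi(U_H)$. Equality holds if every open item lies on a rail $(x,\phi(x))$ with $\beta_x\in U$.
\end{lemma}
\begin{proof}
Consider a use $(pq,\epsilon)$ of~$x$. If $\beta_x\notin U$, then $p\notin U$, so the use adds nothing to the load and nothing is subtracted for it. If $\beta_x\in U$, then its item on rail $(x,\phi(x))$ is in~$U$. This item and the subtracted term together contribute $[q\notin U]-[p\notin U]$ if $\phi(x)=\epsilon$, and $0$ otherwise. That is exactly the contribution of the use to the load. Any other open item only increases $\lambda(U)$.
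\end{proof}

The next lemma realizes $\mu$ as a cut function. We use Gale's theorem~\cite{Gal57} in the following form. Let integer supplies be given on the nodes of a digraph, with sum zero. There is a nonnegative integer flow whose net outflow at each node equals its supply if and only if every node set without entering arcs has nonnegative total supply. Such a flow can be found by one maximum-flow computation.

\begin{lemma}\label{lem:flow}
In polynomial time, one can find positive integer weights $f$ on the arcs of $H'$ such that the arcs leaving each upper set $U$ with $s\in U$ and $t\notin U$ have total weight $\mu(U)$.
\end{lemma}
\begin{proof}
Each term of $\mu(U)$ is an integer multiple of some difference $[u\in U]-[v\in U]$. For the constant~$B$, take $u=s$ and $v=t$. Hence $\mu(U)=\sum_{v\in U}\omega(v)$ for explicit integers $\omega(v)$ with sum zero.

Suppose that $E$ arcs of $H$ leave $U_H$ and that $P$ uses are pending at~$U_H$. Each use subtracted in $\lambda(U)$ is pending. If $\beta_x\in U$ and $r_{x,i}\notin U$, then the last use of $x$ is pending. Thus $\mu(U)\ge B+w(U_H)-3P$.

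Each open item belongs to a pending use, so there are at most $2P$ open items. At most one arc of the path from $\gamma_x^i$ to $r_{x,i}$ leaves~$U$, and if one does, then the last use of $x$ is pending. So at most $E+4P$ arcs of $H'$ leave~$U$. By sparsity, $\mu(U)$ is at least this number.

Now give $v$ the supply $\omega(v)-\deg^+(v)+\deg^-(v)$, with degrees taken in~$H'$. The sets without entering arcs are the upper sets. We have just shown that they have nonnegative supply, apart from $\emptyset$ and $V(H')$, which have supply zero. Take the flow given by Gale's theorem and add one on each arc.
\end{proof}

Every arc leaves some upper set, so the weights $f$ are polynomially bounded.

\begin{construction}\label{con:gadgets}
Put $D:=2(B+\Lambda)+4$ and $K:=3D-1$. Obtain $G$ from $H'$, weighted by~$f$, as follows.
\begin{enumerate}[(G1)]
\item Replace each arc $a=pq$ that has a capacity by a path $p,a',a'',q$ with weights
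\[f(a),\qquad f(a)+K-B-\capa(a),\qquad f(a).\]
\item Replace each decision arc $a=\alpha_x\beta_x$ by a path $\alpha_x,o_x,o_x',o_x'',\beta_x$ with weights
\[f(a),\qquad f(a),\qquad f(a)+2D,\qquad f(a).\]
\item For each $x$ and $i\in\{0,1\}$, add a path $o_x,l_{x,i},l'_{x,i},z_{x,i}$ with weights $D$, $2D$, $1$, called a \emph{branch}. Also add an arc $r_{x,i}z_{x,i}$ of weight~$1$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:Gsound}
If $\sw(G)\le K$, then the instance has a schedule.
\end{lemma}
\begin{proof}
Fix a topological order of $G$ of width at most~$K$. For a nonempty prefix $S$ with $t\notin S$, let $M$ be the component of $G-S$ containing~$t$. Then $\delta(M)\le K$. Each node outside $S$ that has a directed path to $t$ lies in~$M$. If $r_{x,i}\notin S$, then $z_{x,i}$ lies in~$M$, and so do all other nodes of its branch outside~$S$.

We first show that, for each $x$, one of $r_{x,0}$ and $r_{x,1}$ precedes~$o'_x$. Suppose not. At the prefix ending with~$o_x'$, the arc $o'_xo''_x$ enters~$M$. Since $3D>K$, no branch arc of weight at least $D$ enters~$M$. Hence $l_{x,0}$ and $l_{x,1}$ both precede~$o'_x$. Let $l_{x,i}$ be the earlier of the two. At the prefix ending with it, both $l_{x,i}l'_{x,i}$ and $o_xl_{x,1-i}$ enter~$M$. Their total weight is $3D>K$, a contradiction.

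Choose $\phi(x)$ so that $r_{x,\phi(x)}$ precedes~$o'_x$, and restrict the order to~$H$. The guard $\gamma_x^{\phi(x)}$ is an ancestor of $r_{x,\phi(x)}$, so (S1) holds.

For (S2), let $a$ be an arc with a capacity, let $S$ be the prefix ending with~$a'$, and put $U:=S\cap V(H')$. For each arc $e$ of $H'$ leaving~$U$, either $e$ or an arc of the path replacing it enters~$M$, with weight at least $f(e)$. For $e=a$, this arc is $a'a''$. Also, whenever $\beta_x\in U$ and $r_{x,i}\notin U$, an arc of the corresponding branch enters~$M$. Therefore
\[K\ge\delta(M)\ge\mu(U)+\#\{(x,i):\beta_x\in U,\ r_{x,i}\notin U\}+K-B-\capa(a)\ge\lambda(U)+K-B-\capa(a).\]
By Lemma~\ref{lem:lambda}, $\load_\phi(U_H)\le\capa(a)$. So $U_H$ is a witness for~$a$.
\end{proof}

\begin{lemma}\label{lem:Gcomplete}
If the instance has a $\Lambda$-light schedule, then $G$ has a topological order of strong width at most~$K$.
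\end{lemma}
\begin{proof}
Let $\phi$ be the assignment of the schedule, and fix one witness for each arc with a capacity. For each node $v$ of~$H$, in the order of the schedule, do the following.
\begin{enumerate}[(1)]
\item For each arc $a$ whose witness is the prefix just before~$v$, list $a'$ and then $a''$.
\item If $v=\beta_x$ and $i=\phi(x)$, list the rail $(x,i)$, followed by
\[o_x,\quad l_{x,i},\ l'_{x,i},\ z_{x,i},\quad l_{x,1-i},\ l'_{x,1-i},\quad o'_x,\ o''_x.\]
\item List the remaining items with due node~$v$, in rail order. If such an item is some $r_{x,i}$, list $z_{x,i}$ directly after it.
\item List $v$.
\end{enumerate}
This order is topological. For step~(2), this follows from~(S1). For step~(3), note that $\beta_x$ and the guards of $x$ are proper ancestors of all due nodes of~$x$, and that the due nodes along a rail occur in order on a directed path.

Consider a nonempty prefix $S$ with $t\notin S$, and let $U:=S\cap V(H')$. The \emph{base weight} of $S$ is the total weight of the arcs leaving~$S$, where we ignore the branch arcs of weights $D$ and $2D$, and count only $f(a)$ on a path replacing~$a$. It equals $\mu(U)$ plus the number of arcs from $S$ to unlisted nodes~$z_{x,i}$.

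Outside steps (2) and~(3), there is one such arc for each pair $(x,i)$ with $\beta_x\in U$ and $r_{x,i}\notin U$, and no others. Also, $r_{x,i}\in U$ implies $\beta_x\in U$ at these times. So the base weight is exactly $\lambda(U)$. During these two steps, this accounting changes for only one variable at a time, and the base weight is at most $\lambda(U)+3$. There are at most $2\size(U_H)$ open items, so sparsity gives $\lambda(U)\le2(B+\Lambda)$. Hence the base weight is always at most $D-1$.

Once $o_x$ is listed in step~(2), the set $\{l_{x,i},l'_{x,i},z_{x,i}\}$ is a part of its own, because $r_{x,i}$ is already listed. While we list it, the weight entering what remains of it is at most $2D+1\le K$.

For every other node, we show that the \emph{total} weight leaving the prefix is at most~$K$, both just before and just after the node is listed. This bounds the two quantities in the definition of strong width. Just after a node $a'$, the equality case of Lemma~\ref{lem:lambda} applies, and the total is
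\[\lambda(U)+K-B-\capa(a)=K+\load_\phi(U_H)-\capa(a)\le K.\]
At all other prefixes in question, the total exceeds the base weight by $0$, $D$ or~$2D$. It is therefore at most $3D-1=K$.
\end{proof}

\subsection{Binary Networks}

It remains to remove the weights and the high degrees. Simply splitting a node into a binary tree may lower the scanwidth, since some arcs could then be merged early. We instead route all arcs past a common hub.

\begin{construction}\label{con:binary}
Let $G$ be a weighted DAG with at least one arc, and let $c$ be a positive integer. For a node $v$ of~$G$, let $p$ and $q$ be $c$ times the total weight of its incoming and outgoing arcs, respectively, and let $d:=\max(p,q)$. The \emph{gadget} of $v$ consists of
\begin{enumerate}[(N1)]
\item a directed path $g_1,\dots,g_d,h_1,\dots,h_d,\ell$, the \emph{spine}, on which $g_d$ is the \emph{hub};
\item nodes $x_1,\dots,x_p$ with arcs $x_jg_j$, and nodes $y_1,\dots,y_q$ with arcs $h_jy_j$;
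\item for each $j\in[d]$, a \emph{bypass} arc, with tail $x_j$ if $j\le p$ and $g_j$ otherwise, and with head $y_j$ if $j\le q$ and $h_j$ otherwise.
\end{enumerate}
Replace each arc $uv$ of weight $\omega$ by $c\omega$ arcs, called \emph{wires}, from $y$-nodes of the gadget of $u$ to $x$-nodes of the gadget of~$v$. Use each $x$-node and each $y$-node exactly once. Call this graph~$N_0$. Obtain $N$ by subdividing each arc once, and then attaching a new leaf to every node that has in- and out-degree one.
\end{construction}

The graph $N$ is a binary network. Its source is the node $g_1$ in the gadget of the source of~$G$. It is tree-child, because the subdividing nodes are tree nodes and each has a leaf child. Its size is linear in $c$ times the total weight of~$G$.

\begin{lemma}\label{lem:binary}
We have $\nsw(N)\ge c\cdot\sw(G)$. If $G$ has a topological order of strong width at most~$K$, then $\sw(N)\le cK+2$.
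\end{lemma}
\begin{proof}
Take an order of $N$ as in the second statement of Observation~\ref{obs:orders}, and order the nodes of $G$ by the positions of their hubs. For each arc $uv$ of~$G$, there is a directed path from the hub of $u$ to the hub of~$v$. So this order is topological. Let $W$ be one of its parts, and let $X$ be the suffix of the order of $N$ that starts at the first hub of~$W$. By the same paths, all hubs of $W$ lie in one component $W'$ of~$N[X]$.

Extend each of the $c\,\delta(W)$ wires for arcs $uv$ entering $W$ by the adjacent bypass arc at either end. The resulting directed paths are node-disjoint, also after subdivision. Each starts at an ancestor of the hub of~$u$. This hub lies outside~$X$, since $u$ would otherwise belong to~$W$. Each ends at a descendant of the hub of~$v$, and hence in~$W'$. So each path contains the tail of an arc entering~$W'$, and $c\,\delta(W)\le\nsw(N)$. This proves the first claim.

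For the second claim, list the gadgets of $N_0$ in the given order of~$G$. List each gadget as
\[x_1,g_1,\dots,x_d,g_d,\ h_1,y_1,\dots,h_d,y_d,\ \ell,\]
skipping nodes that do not exist. Let $v$ be the first node of a part~$W$, with $p,q,d$ as above. While its gadget is listed, the component containing the next node lies within the gadgets of~$W$. The arcs that can enter this component are
\begin{itemize}
\item the $c\,\delta(W)-p$ wires from earlier gadgets to the gadgets of $W\setminus\{v\}$;
\item for each $j\in[d]$, at most one arc of the path formed by the $j$th bypass arc and its adjacent wires;
\item at most one arc of the spine, and at most one arc of type (N2).
\end{itemize}
Their number is at most $c\,\delta(W)-p+d+2=c\max\{\delta(W),\delta(W\setminus\{v\})\}+2\le cK+2$.

Finally, insert each subdividing node after the tail of its arc, before the next node of~$N_0$, and insert each new leaf directly after its parent. Every part of the new order is either a single leaf, or an old part together with subdividing nodes and leaves. In the second case, the number of entering arcs is unchanged. Now apply Observation~\ref{obs:orders}.
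\end{proof}

\section{Hardness of Computing Scanwidth}\label{sec:hard}

We first combine the constructions. This step needs no complexity assumption.

\begin{theorem}\label{thm:reduction}
Given a CNF formula $F$ of width at most $V$ with $L$ literal occurrences, and an integer $c\ge3$, one can compute in $(cL2^{\sqrt V})^{O(1)}$ time a binary tree-child network $N$ and an integer $K=\Theta(\sqrt V)$, depending only on~$V$, such that
\begin{enumerate}[(a)]
\item if $F$ is satisfiable, then $\nsw(N)\le\sw(N)\le cK+2$, and
\item if $F$ is unsatisfiable, then $\sw(N)\ge\nsw(N)\ge cK+c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Constructions \ref{con:registers}--\ref{con:binary}, with $B=77b$ as given by Lemma~\ref{lem:sparse}. Both $B$ and $\Lambda$ are $\Theta(b)$, so $K=\Theta(\sqrt V)$. Statement~(a) follows from Lemmas \ref{lem:complete}, \ref{lem:Gcomplete} and~\ref{lem:binary}. If $F$ is unsatisfiable, then $\sw(G)\ge K+1$ by Lemmas \ref{lem:sound} and~\ref{lem:Gsound}. So (b) follows from Lemma~\ref{lem:binary}.
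\end{proof}

The class $\WSAT$ is defined by the following complete problem, and it contains every $\mathrm{W}[t]$~\cite{DF99}.

\begin{center}
\begin{minipage}{.9\textwidth}
\textsc{Weighted Formula Satisfiability}\\
\textbf{Input:} a propositional formula $\Phi$ of size $\ell$, and a parameter $q\le\ell$\\
\textbf{Question:} Does $\Phi$ have a satisfying assignment with exactly $q$ true variables?
\end{minipage}
\end{center}

As is usual for lower bounds under such assumptions, $o(k^2)$ means at most $k^2/g(k)$ for some computable, nondecreasing, unbounded function~$g$.

\begin{theorem}\label{thm:main}
Unless $\FPT=\WSAT$, the problem \SW{} cannot be solved in $2^{o(k^2)}n^{O(1)}$ time, even on binary tree-child networks. The same holds for node scanwidth.
\end{theorem}
\begin{proof}
Let $(\Phi,q)$ be an instance of the above problem. We may assume that $q\geq 1$, that $\ell\ge2$, and that all connectives have at most two arguments. We use a standard encoding by a CNF formula $F$ of length $\ell^{O(1)}$ and width at most $V=\Theta(q\log\ell)$.

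Introduce $q$ strings of $\lceil\log\ell\rceil$ variables each. Add $O(q^2\ell)$ clauses stating that these strings name distinct variables of~$\Phi$. For each leaf of the syntax tree of~$\Phi$, introduce $q$ variables stating which of the strings name the variable at this leaf, and one variable for their disjunction. For each inner node, introduce a variable for its truth value. Add clauses defining all these variables, and a unit clause for the root.

List the defining clauses in postorder, always treating the larger subtree first. A finished subtree then waits only while a sibling of at most its own size is processed. So, besides the strings, only $O(q+\log\ell)$ lifespans meet any position. Clearly, $F$ is satisfiable if and only if $(\Phi,q)$ is a yes-instance.

Apply Theorem~\ref{thm:reduction} with $c=3$, and put $k:=3K+2$. Then $F$ is satisfiable if and only if $\sw(N)\le k$, and if and only if $\nsw(N)\le k$. We have $k^2=\Theta(q\log\ell)$. Since $\sqrt V=O(q+\log\ell)$, the network is built in $2^{O(q)}\ell^{O(1)}$ time.

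Suppose that one of the two problems can be solved in $2^{k^2/g(k)}n^{O(1)}$ time. If $g(k)\ge q$, then this decides the instance in $2^{O(q)}\ell^{O(1)}$ time. Otherwise $k$, and hence~$\ell$, is bounded by a computable function of~$q$, and we use brute force. Thus $\FPT=\WSAT$.
\end{proof}

The Satisfiability Hypothesis~\cite{MIT26} states that there is no $\varepsilon>0$ for which \textsc{3-Sat} on $V$ variables can be solved in $2^{O(V^{1-\varepsilon})}$ time.

\begin{theorem}\label{thm:more}
For every fixed $0<\varepsilon<1/2$, the following hold on binary tree-child networks, for both scanwidth and node scanwidth.
\begin{enumerate}[(a)]
\item Unless $\FPT=\WSAT$, no $2^{O(k)}n^{O(1)}$-time algorithm distinguishes width at most $k$ from width more than $k+k^{1/2-\varepsilon}$.
\item Under the Satisfiability Hypothesis, no $2^{O(k^{2-\varepsilon})}n^{O(k^{1-\varepsilon})}$-time algorithm decides whether the width is at most~$k$.
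\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $F$ as in the previous proof, and apply Theorem~\ref{thm:reduction} with $c:=\lceil K^{1-\varepsilon}\rceil+2$. Put $k:=cK+2=\Theta(K^{2-\varepsilon})$. Since $(2-\varepsilon)(1/2-\varepsilon)<1-\varepsilon$, we have $k^{1/2-\varepsilon}<c-2$ for all sufficiently large~$K$. The algorithm would therefore decide $F$ in $2^{O(V^{1-\varepsilon/2})}\ell^{O(1)}$ time. As $V=\Theta(q\log\ell)$, the same case distinction as before gives $\FPT=\WSAT$.

(b) After removing repeated clauses, a 3-CNF formula on $V$ variables has $L=O(V^3)$ and width at most~$V$. With $c=3$, Theorem~\ref{thm:reduction} gives $k=\Theta(\sqrt V)$ and $n=2^{O(k)}$. The algorithm would decide the formula in $2^{O(V^{1-\varepsilon/2})}$ time.
\end{proof}

\section{Discussion}

We have shown that, unless the W-hierarchy collapses, no algorithm finds optimal tree extensions with a subquadratic exponent in the width. The cost of finding an optimal extension thus exceeds the cost of using it for \TC{} or for phylogenetic diversity. The bound applies to any fixed-parameter algorithm for scanwidth, although we do not give such an algorithm here. On the networks obtained from \textsc{3-Sat} we have $n=2^{O(k)}$, so the algorithm of~\cite{HIJ} solves these instances in $2^{O(k^2)}$ time.

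To retain the running times of scanwidth-based algorithms in the worst case, one must therefore give up optimality. The main open question is the one asked in~\cite{IJW26}: can scanwidth be approximated within a constant factor in single-exponential time? Our reduction does not answer it. The capacities detect a wrongly copied bit by only a small change in load, and scaling this change up gives no more than Theorem~\ref{thm:more}(a). Already the existence of a single-exponential algorithm with additive error $O(\sqrt k)$ is unresolved.

It would also be interesting to know whether the lower bound extends to edge-treewidth, the undirected analogue of scanwidth (see~\cite{HIJ}), or to planar networks. Our construction relies on arc directions to impose precedences, and makes no attempt to avoid crossings.

\end{document}
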